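\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}

\begin{document}

\title[Totally geodesic discs]{Totally geodesic discs in strictly convex domains: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Every bounded domain $\Omega\subset\C^n$ carries a distance $d^K_\Omega$, the Kobayashi distance, which is built from its holomorphic discs (see \cite{kob}). On the unit disc $\Delta\subset\C$ it is the Poincar\'e distance. It is natural to ask whether this distance determines the complex structure up to conjugation. We consider the question for domains that are {\it strictly convex}: the open segment between any two distinct points of $\overline\Omega$ lies in $\Omega$. A map is {\it anti-holomorphic} if its complex conjugate is holomorphic. We give a short proof of the following theorem.

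\begin{theorem}\label{main}
Let $\Omega\subset\C^n$ be a bounded strictly convex domain, and let $f:\Delta\to\Omega$ satisfy
$$d^K_\Omega(f(z),f(w))=d^K_\Delta(z,w)\qquad\text{for all } z,w\in\Delta .$$
Then $f$ is holomorphic or anti-holomorphic.
\end{theorem}

It has the following consequence.

\begin{theorem}\label{cor}
Let $\Omega_1\subset\C^{n_1}$ and $\Omega_2\subset\C^{n_2}$ be bounded strictly convex domains. Every map $f:\Omega_1\to\Omega_2$ that preserves the Kobayashi distance is holomorphic or anti-holomorphic.
\end{theorem}

No regularity is required of the maps or of the boundaries. In particular, all bounded $C^3$ strongly convex domains are covered.
\vspace{2mm}

For $C^3$ strongly convex domains these results are due to Gaussier and Seshadri \cite{gs}. Their argument rests on the boundary regularity of complex geodesics, on a boundary uniqueness statement for them, and on boundary estimates for the Kobayashi metric. Antonakoudis \cite{ant} found another method, which applies to Teichm\"uller spaces, and stated both theorems for strictly convex domains. He passes to the Klein model and obtains real analyticity of $f$ from Bernstein's theorem on separately analytic functions. He then continues $f$ to the bidisc along a singular foliation, using a lemma of Hartogs, and concludes with a rigidity property of families of discs that diverge along a set of radii of positive measure. Edigarian \cite{edi} gave a simplified and complete proof in the strictly convex case, which according to its abstract also works through the Klein model. (We have consulted only that abstract, so our detailed comparison is with \cite{ant}.)

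Our proof has three steps. First, by averaging holomorphic discs, we show that on each hyperbolic line $f$ agrees with a complex geodesic. Second, we show that $f(z)=F(z,\bar z)$ with $F$ holomorphic on $\Delta^2$. Indeed, the diameters of $\Delta$ give an expansion of each Fourier mode of $f$ in monomials $z^p\bar z^q$, and a negative exponent would produce a pole in the holomorphic extension from a line missing the origin. Third, the maximum principle, applied to a single product, shows that $F$ depends on only one of its variables.

The main simplification is the second step. It yields $F$ on the whole bidisc at once, as a power series with bounded coefficients. Thus the Klein model, the theory of separately analytic functions and the continuation argument are all dispensed with. The third step needs no radial limits or measure theory. Apart from Lempert's theorem on convex domains, on which the earlier proofs also rely, the proof of Theorem \ref{main} uses only a first course in one complex variable and the uniqueness of Fourier coefficients.

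Several ideas are borrowed. The statement of the first step goes back to \cite{gs}, and averaging discs is the classical way to prove uniqueness of complex geodesics (see \cite{jp}). The plan of extending $f$ to the bidisc, and the identity (\ref{flip}) obtained from reflections, are due to Antonakoudis \cite{ant}. Fourier modes were used by Globevnik \cite{glo} to study holomorphic extension from rotation invariant families of closed curves. The third step is modelled on the Remmert--Stein argument for proper maps of product domains \cite{rs}.
\vspace{2mm}

The first two steps occupy Section 3. Both theorems are proved in Section 4. Throughout, an {\it isometry} is a distance preserving map, not necessarily onto, and a {\it totally geodesic disc} is an isometry from $(\Delta,d^K_\Delta)$ to $(\Omega,d^K_\Omega)$.

\section{Preliminaries}

Holomorphic maps do not increase the Kobayashi distance. Comparison with inscribed and circumscribed balls shows that, on a bounded domain $\Omega$, the distance $d^K_\Omega$ is locally bounded above, and globally bounded below, by positive multiples of the Euclidean distance. Hence $d^K_\Omega$ is continuous, and isometries between bounded domains are locally Lipschitz.

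\subsection{Geometry of the Poincar\'e disc}
A {\it line} is a complete geodesic of $\Delta$, that is, a diameter or a circular arc orthogonal to $\partial\Delta$. The reflection in a line $L$ is an anti-holomorphic involution of $\Delta$ fixing each point of $L$. Any two distinct points of $\Delta$ are exchanged by the reflection in their perpendicular bisector. For the points $0$ and $1/2$ this bisector is
\begin{equation}\label{line}
L_0=\{z\in\Delta:\ \bar z=\mu(z)\},\qquad\text{where }\ \mu(z)=\frac{1-2z}{2-z}.
\end{equation}
It is an arc of the circle $|z-2|=\sqrt3$, and $\mu$ is an automorphism of $\Delta$.

\subsection{Complex geodesics in strictly convex domains}

\begin{definition}
A {\it complex geodesic} of $\Omega$ is a holomorphic isometry $\phi:\Delta\to\Omega$.
\end{definition}

We use Lempert's theorem \cite{lem1,lem2} in the following standard form (see \cite[Chapter 11]{jp}). Part (iii) is needed only for Theorem \ref{cor}.

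\begin{theorem}[Lempert]\label{lempert}
Let $\Omega\subset\C^n$ be a bounded convex domain.

(i) If $x,y\in\Omega$ and $a,b\in\Delta$ satisfy $d^K_\Omega(x,y)=d^K_\Delta(a,b)>0$, there is a complex geodesic $\phi$ with $\phi(a)=x$ and $\phi(b)=y$.

(ii) A holomorphic map $\Delta\to\Omega$ that preserves the distance between one pair of distinct points is a complex geodesic.

(iii) If $x\in\Omega$ and $v\in\C^n\setminus\{0\}$, there is a complex geodesic $\phi$ with $\phi(0)=x$ and $\phi'(0)=\lambda v$ for some $\lambda>0$.
\end{theorem}

Strict convexity enters only through the next lemma, which is well known.

\begin{lemma}\label{strict}
Let $\Omega\subset\C^n$ be a bounded strictly convex domain.

(i) If $\phi,\psi:\Delta\to\Omega$ are holomorphic and $(\phi+\psi)/2$ is a complex geodesic, then $\phi=\psi$.

(ii) If $g:\Delta\to\overline\Omega$ is holomorphic and $g(0)\in\partial\Omega$, then $g$ is constant.
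\end{lemma}

\noindent{\bf Proof:} (i) Put $\alpha=(\phi+\psi)/2$. Suppose that $|z_\nu|\to1$, $\phi(z_\nu)\to x$ and $\psi(z_\nu)\to y$. Since $d^K_\Omega(\alpha(0),\alpha(z_\nu))\to\infty$, the point $(x+y)/2$ is not in $\Omega$, so $x=y$. As $\overline\Omega$ is compact, this shows that $\phi(z)-\psi(z)\to0$ as $|z|\to1$. The maximum principle gives $\phi=\psi$.

(ii) Choose a real linear form $\ell$ with $\ell<\ell(g(0))$ on $\Omega$. The harmonic function $\ell\circ g$ has a maximum at $0$, so it is constant. Hence, for every $z$, the midpoint of $g(z)$ and $g(0)$ is not in $\Omega$, and so $g(z)=g(0)$. \qed

\section{Totally geodesic discs}

In this section $\Omega\subset\C^n$ is a bounded strictly convex domain and $f:\Delta\to\Omega$ is a totally geodesic disc.

\begin{lemma}\label{lines}
For every line $L$ there is a complex geodesic $\phi_L$ that agrees with $f$ on $L$.
\end{lemma}

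\noindent{\bf Proof:} Take distinct points $a,b\in L$ and, by Theorem \ref{lempert}(i), a complex geodesic $\phi$ that agrees with $f$ at $a$ and $b$. Let $c\in L$ lie strictly between $a$ and $b$. Take complex geodesics $\psi$, agreeing with $f$ at $a$ and $c$, and $\chi$, agreeing with $f$ at $c$ and $b$. The holomorphic maps $\alpha=(\phi+\psi)/2$ and $\beta=(\phi+\chi)/2$ send $\Delta$ into $\Omega$, and
$$\alpha(a)=f(a),\qquad \alpha(c)=\beta(c),\qquad \beta(b)=f(b).$$
Therefore
\begin{align*}
d^K_\Delta(a,b)=d^K_\Omega(f(a),f(b))&\le d^K_\Omega(\alpha(a),\alpha(c))+d^K_\Omega(\beta(c),\beta(b))\\
&\le d^K_\Delta(a,c)+d^K_\Delta(c,b)=d^K_\Delta(a,b).
\end{align*}
Equality holds throughout, so $\alpha$ preserves the distance between $a$ and $c$. By Theorem \ref{lempert}(ii) it is a complex geodesic. Lemma \ref{strict}(i) gives $\phi=\psi$, whence $\phi(c)=f(c)$.

Thus $\phi=f$ on the arc of $L$ from $a$ to $b$. By the identity theorem, enlarging this arc does not change $\phi$. Hence $\phi=f$ on $L$. \qed
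\vspace{2mm}

The next lemma is the heart of the proof.

\begin{lemma}\label{fourier}
There is a holomorphic map $F:\Delta^2\to\C^n$ such that $f(z)=F(z,\bar z)$ for all $z\in\Delta$.
\end{lemma}

\noindent{\bf Proof:} Let $M$ be a bound for the Euclidean norm on $\Omega$, and let $u$ be one of the coordinates of $f$. For $k\in\Z$ put
$$u_k(z)=\frac1{2\pi}\int_0^{2\pi}u(e^{i\theta}z)\,e^{-ik\theta}\,d\theta ,$$
so that $u_k(e^{i\theta}z)=e^{ik\theta}u_k(z)$. We first note:
\begin{itemize}
\item[$(*)$] on each line $L$, the function $u_k$ agrees with a holomorphic function on $\Delta$ bounded by $M$.
\end{itemize}
Indeed, Lemma \ref{lines}, applied to the line $e^{i\theta}L$, gives a holomorphic function $g_\theta$ on $\Delta$ with $|g_\theta|\le M$ and $g_\theta(z)=u(e^{i\theta}z)$ for $z\in L$. Since $u$ is continuous, Vitali's theorem shows that $g_\theta$ depends continuously on $\theta$, locally uniformly on $\Delta$. Then $\frac1{2\pi}\int_0^{2\pi}g_\theta\, e^{-ik\theta}d\theta$ is the required function.

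Apply $(*)$ to the real diameter. By Cauchy's estimates, $u_k(t)$ is given for $-1<t<1$ by a power series in $t$ with coefficients bounded by $M$. Since $u_k(-t)=(-1)^ku_k(t)$, only powers $t^m$ with $m\equiv k \pmod 2$ occur. For $z=te^{i\theta}\ne0$ we have $t^me^{ik\theta}=z^p\bar z^q$, where $p=(m+k)/2$ and $q=(m-k)/2$ are integers. Hence
\begin{equation}\label{mode}
u_k(z)=\sum_{p-q=k,\ \,p+q\ge0}c_{pq}\,z^p\bar z^q\quad(0<|z|<1),\qquad |c_{pq}|\le M .
\end{equation}

We claim that no negative exponent occurs in (\ref{mode}). Assume that the series is not zero, and let $c_{pq}z^p\bar z^q$ be its nonzero term of lowest degree. Then
$$u_k(z)=z^p\,\bar z^q\,h(z\bar z),\qquad\text{where }\ h(s)=\sum_{j\ge0}c_{p+j,q+j}\,s^j .$$
The function $h$ is holomorphic on $\Delta$ and $h(0)\neq0$. So on the line $L_0$ of (\ref{line}), $u_k$ agrees with
$$z^p\,\mu(z)^q\,h\big(z\mu(z)\big).$$
This function is meromorphic on $\Delta$, with order exactly $p$ at $z=0$ and exactly $q$ at $z=1/2$. By $(*)$ and the identity theorem it has no poles. Therefore $p\ge0$ and $q\ge0$, which proves the claim.

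As its coefficients are bounded, the series $U(z,w)=\sum_{p,q\ge0}c_{pq}z^pw^q$ defines a holomorphic function on $\Delta^2$. By (\ref{mode}), the continuous functions $u(z)$ and $U(z,\bar z)$ have the same Fourier coefficients on each circle $|z|=t$, $0<t<1$. Hence they are equal on $\Delta$. Doing this for each coordinate of $f$ gives $F$. \qed

\section{Proof of Theorem \ref{main} and of Theorem \ref{cor}}

\noindent{\bf Proof of Theorem \ref{main}:} Let $F=(F_1,\dots,F_n)$ be given by Lemma \ref{fourier}. For distinct $z,w\in\Delta$, let $\sigma$ be the reflection that exchanges them and $L$ its line of fixed points. The holomorphic map $\zeta\mapsto F(\zeta,\overline{\sigma(\zeta)})$ agrees with $f$ on $L$, so it equals $\phi_L$. Thus $F(z,\bar w)=\phi_L(z)$ and $F(w,\bar z)=\phi_L(w)$. Since also $F(z,\bar z)=f(z)$, we see that $F$ takes its values in $\Omega$ and that
\begin{equation}\label{flip}
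d^K_\Omega\big(F(z,\bar w),F(w,\bar z)\big)=d^K_\Delta(z,w)\qquad(z,w\in\Delta).
\end{equation}

Suppose that $f$ is neither holomorphic nor anti-holomorphic. Then neither of the partial derivatives $\partial_1F$, $\partial_2F$ vanishes identically. So there are indices $j,l$ and points $a,b\in\Delta$ such that neither factor of
$$G(z)=\partial_2F_j(z,a)\cdot\overline{\partial_1F_l(b,\bar z)}$$
vanishes identically. Both factors are holomorphic in $z\in\Delta$, so $G$ is holomorphic and $G\not\equiv0$.

Let $|z_\nu|\to1$. By Montel's theorem we may pass to a subsequence along which $F(z_\nu,\cdot)$ and $F(\cdot,\bar z_\nu)$ converge locally uniformly to holomorphic maps $g,h:\Delta\to\overline\Omega$. By (\ref{flip}),
$$d^K_\Omega\big(F(z_\nu,0),F(0,\bar z_\nu)\big)=d^K_\Delta(z_\nu,0)\to\infty ,$$
so $g(0)$ or $h(0)$ lies in $\partial\Omega$. By Lemma \ref{strict}(ii), $g$ or $h$ is constant, and therefore
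$$G(z_\nu)\to g_j'(a)\,\overline{h_l'(b)}=0 .$$
As the original sequence was arbitrary, $G(z)\to0$ as $|z|\to1$. The maximum principle gives $G\equiv0$, a contradiction. \qed
\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{cor}:} For distinct $x,y\in\Omega_1$, let $t\in(0,1)$ satisfy $d^K_\Delta(0,t)=d^K_{\Omega_1}(x,y)$, and let $\phi_{xy}$ be a complex geodesic with $\phi_{xy}(0)=x$ and $\phi_{xy}(t)=y$. It is the only holomorphic map $\Delta\to\Omega_1$ with these values, by Theorem \ref{lempert}(ii) and Lemma \ref{strict}(i) applied to the average of two such maps. In particular every complex geodesic of $\Omega_1$ has the form $\phi_{xy}$. By Montel's theorem, Lemma \ref{strict}(ii) and this uniqueness, $\phi_{xy}$ depends continuously on $(x,y)$.

By Theorem \ref{main}, the nonconstant map $f\circ\phi_{xy}$ is holomorphic or anti-holomorphic, and it cannot be both. By Vitali's theorem, each alternative defines a closed subset of the connected set $\{(x,y)\in\Omega_1\times\Omega_1: x\ne y\}$. So the same alternative holds for all pairs. Replacing $f$ and $\Omega_2$ by their complex conjugates if necessary, we may assume that $f\circ\phi$ is holomorphic for every complex geodesic $\phi$.

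Given $x\in\Omega_1$ and $v\ne0$, take $\phi$ and $\lambda$ as in Theorem \ref{lempert}(iii). Since $f$ is locally Lipschitz,
$$f(x+\zeta v)=f(\phi(\zeta/\lambda))+O(|\zeta|^2)\qquad\text{as }\zeta\to0 .$$
Hence $\zeta\mapsto f(x+\zeta v)$ has a complex derivative at $0$. As $x$ and $v$ are arbitrary, the continuous map $f$ is holomorphic in each variable separately, and so it is holomorphic. \qed

\begin{thebibliography}{9}

\bibitem{ant} S. M. Antonakoudis, {\it Isometric disks are holomorphic}, Invent. Math. {\bf 207} (2017), 1289--1299.

\bibitem{edi} A. Edigarian, {\it Kobayashi isometries in convex domains}, Proc. Amer. Math. Soc. {\bf 147} (2019), 5257--5261.

\bibitem{gs} H. Gaussier and H. Seshadri, {\it Totally geodesic discs in strongly convex domains}, Math. Z. {\bf 274} (2013), 185--197.

\bibitem{glo} J. Globevnik, {\it Analyticity on rotation invariant families of curves}, Trans. Amer. Math. Soc. {\bf 280} (1983), 247--254.

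\bibitem{jp} M. Jarnicki and P. Pflug, {\it Invariant distances and metrics in complex analysis}, second extended edition, De Gruyter, Berlin, 2013.

\bibitem{kob} S. Kobayashi, {\it Hyperbolic complex spaces}, Springer, Berlin, 1998.

\bibitem{lem1} L. Lempert, {\it La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France {\bf 109} (1981), 427--474.

\bibitem{lem2} L. Lempert, {\it Holomorphic retracts and intrinsic metrics in convex domains}, Anal. Math. {\bf 8} (1982), 257--261.

\bibitem{rs} R. Remmert and K. Stein, {\it Eigentliche holomorphe Abbildungen}, Math. Z. {\bf 73} (1960), 159--189.

\end{thebibliography}

\end{document}
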